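\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\gm}{\gamma}
\newcommand{\Gm}{\Gamma}
\newcommand{\sm}{\setminus}
\newcommand{\sse}{\subseteq}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Kc}{\mathcal K}
\newcommand{\ZZ}{\mathbb Z}

\title{Min-Max Theorems for Packing and Covering\\ $(u,v)$-trails with Forbidden Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph labeled by a group $\Gm$, and let $\Phi\sse\Gm$ be a set of $f\geq1$ forbidden labels. Let $\nu$ be the maximum number of edge-disjoint $(u,v)$-trails with labels outside $\Phi$, and $\tau$ the minimum number of edges meeting all such trails.

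We prove that $\tau\leq(f+1)\nu+3f^2-2$ if $\Gm$ is abelian or no nontrivial translation fixes $\Phi$. In all other cases the bound holds with coefficient $f+2$. The coefficient $f+1$ is \emph{optimal} for every odd $f$. For $f=1$ we get $\tau\leq2\nu+1$ in every group; the case $\Gm=\ZZ_2$ is the theorem of Ibrahimpur and Swamy on odd trails. For trails with one prescribed label in a finite group, the coefficient is $|\Gm|$.

The proof untangles trails from a forest that records both $u$-$v$ connectivity and labels. Kemperman's inequality for product sets limits how much of this forest one trail can block.
\end{abstract}

\section{Introduction}
By Menger's theorem, the packing and covering numbers of $(u,v)$-paths are equal. Under a parity constraint their ratio becomes unbounded. Churchley, Mohar and Wu~\cite{CMW} found that an approximate duality returns when paths are replaced by \emph{trails}, which may repeat vertices but not edges. They proved $\tau\leq8\nu$ for odd $(u,v)$-trails, and more generally for trails with non-identity label in a group-labeled graph. Ibrahimpur and Swamy~\cite{IS} then proved $\tau\leq2\nu+1$ for odd trails, also in signed graphs, and this bound is tight.

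Asking for an odd trail amounts to forbidding one label in $\ZZ_2$. We study what becomes of the bound $2\nu+1$ when the group is arbitrary and any finite set of labels is forbidden. This includes asking for a trail with an exactly prescribed label in a finite group.

\paragraph{Our results.}
Our main result (Theorem~\ref{thm:main}) is that, with $f$ forbidden labels,
\[
\tau\leq(f+1)\,\nu+3f^2-2 .
\]
This holds for every forbidden set in an abelian or torsion-free group, and for every aperiodic forbidden set in any group. In the remaining cases we prove it with coefficient $f+2$. The bound does not depend on the group, which may be infinite.

At $f=1$ the inequality reads $\tau\leq2\nu+1$. It thus contains the min-max inequality of~\cite{IS}, and replaces the factor $8$ of~\cite{CMW} for group-labeled graphs by the tight bound. Appendix~\ref{app:tight} shows that the coefficient $f+1$ cannot be lowered for any odd $f$. For even $f$ it is within $1$ of the optimum.

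\paragraph{Our techniques.}
Three ideas come from~\cite{IS}: treating connectivity and labels separately, shortening a trail that has many contacts with a fixed family of paths, and passing to a gadget graph in which a theorem on $A$-paths applies. With one forbidden label, any unblocked $(u,v)$-path completes a closed trail of non-identity label. With several, a trail may need many pieces, and the labels of the unblocked paths matter.

We therefore untangle against a forest, called a \emph{frame}, that supplies $(u,v)$-paths and new labels at once. The segments of a trail between its contacts have labels forming a product set. If the trail cannot be shortened, almost all of these labels are forbidden, and Kemperman's inequality bounds the number of contacts in terms of $f$. Unblocked parts of the frame then enlarge a set of attainable labels until it leaves the forbidden set.

\paragraph{Related work.}
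Chudnovsky et al.~\cite{CGGGLS} proved a min-max theorem for vertex-disjoint non-zero $A$-paths, and Pap~\cite{Pap07} extended it to non-returning paths. McCarty, McFarland and Wollan~\cite{MMW} deduced from Pap's theorem a duality for edge-disjoint circuits through a vertex with labels outside a subgroup. They used it to describe the graphs labeled by a finite group that exclude an immersion, with parameters involving $|\Gm|^{6+\lfloor\log_2|\Gm|\rfloor}$. Their proof builds up larger and larger subgroups, and our way of growing the attainable labels is in the same spirit. Chekan et al.~\cite{Chekan} proved a half-integral duality for non-null $S$-$T$ paths over finite groups. Akhmedov and Babenko~\cite{AB} studied fractional packings of odd walks and trails with many terminals.

\section{Preliminaries and notation}
Graphs are finite and may have parallel edges. We assume that there are no loops, since they can be subdivided. A \emph{$\Gm$-labeling} $\gm$ assigns a group element to each oriented edge, with opposite orientations receiving inverse elements. The label $\gm(T)$ of a trail $T$ is the product of the labels along it. We write $+$ for concatenation. A \emph{coset} is a set $\Delta a$, where $\Delta$ is a subgroup of $\Gm$ and $a\in\Gm$.

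\begin{definition}
Let $u\neq v$ be vertices and $\Phi\sse\Gm$ a finite nonempty set.
\begin{itemize}
\item[(a)] A $(u,v)$-trail \emph{avoids} $\Phi$ if its label is not in $\Phi$. The \emph{packing number} $\nu$ is the maximum number of edge-disjoint $(u,v)$-trails avoiding $\Phi$. The \emph{covering number} $\tau$ is the minimum number of edges meeting all $(u,v)$-trails that avoid $\Phi$.
\item[(b)] $\Phi$ is \emph{aperiodic} if $x\Phi\neq\Phi$ and $\Phi x\neq\Phi$ for all $x\neq1$. Put $c(\Phi)=|\Phi|+1$ if $\Phi$ is aperiodic, and $c(\Phi)=|\Phi|+2$ otherwise.
\end{itemize}
\end{definition}

Singletons, complements of singletons in finite groups, and finite nonempty subsets of torsion-free groups are aperiodic.

For a vertex-set $A$, an \emph{$A$-path} is a path joining two distinct vertices of $A$. Besides Menger's theorem, we use two known results.

\begin{theorem}[Pap~\cite{Pap07}; see {\cite[Theorem 3.1]{MMW}}]\label{thm:pap}
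Let $H$ be a $\Gm$-labeled graph, $A\sse V(H)$, $\Delta$ a subgroup of $\Gm$, and $m\geq1$. Either there are $m$ vertex-disjoint $A$-paths with labels outside $\Delta$, or some set of at most $2m-2$ vertices meets all such paths.
\end{theorem}

\begin{theorem}[Kemperman~\cite{Kem}]\label{thm:kem}
Let $X,Y$ be finite subsets of a group, not necessarily abelian. If some element can be written in exactly one way as $x^{-1}y$ with $x\in X$ and $y\in Y$, then $|X^{-1}Y|\geq|X|+|Y|-1$.
\end{theorem}

\section{Main results and proof overview}

\begin{theorem}\label{thm:main}
Let $G$ be a $\Gm$-labeled graph, $u\neq v$ vertices, and $\Phi\sse\Gm$ a set of $f\geq1$ elements. If $\Gm$ is abelian or $\Phi$ is aperiodic, then
\[
\tau\leq(f+1)\,\nu+3f^2-2 .
\]
In all cases, $\tau\leq(f+2)\,\nu+3f^2-2$.
\end{theorem}

\begin{corollary}\label{cor:main}
\emph{(a)} In every group, the $(u,v)$-trails with non-identity label satisfy $\tau\leq2\nu+1$.

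\emph{(b)} If $\Gm$ is finite and nontrivial and $g\in\Gm$, then the $(u,v)$-trails with label $g$ satisfy $\tau\leq|\Gm|\,\nu+3|\Gm|^2$.
\end{corollary}

Part (a) is tight by the examples in~\cite{IS}. The coefficient in (b) is optimal for every cyclic group of even order (Appendix~\ref{app:tight}).

Theorem~\ref{thm:main} is a consequence of the following augmentation theorem. It adds one trail to a packing while keeping a separate constraint on each existing trail.

\begin{theorem}\label{thm:aug}
Let $C\sse\Phi$ be a coset, and let $\Phi_1,\dots,\Phi_k\sse\Gm$ be finite and nonempty. Suppose that $G$ has edge-disjoint $(u,v)$-trails $T_1,\dots,T_k$ with $\gm(T_i)\notin\Phi_i$. Put $\sigma=\sum_i c(\Phi_i)$. Let $N=\sigma+2$ if every $\Phi_i$ is a singleton, and $N=\sigma+3$ otherwise.

If $\tau\geq N$, then $G$ has edge-disjoint $(u,v)$-trails $T_1',\dots,T_k',T'$ with $\gm(T_i')\notin\Phi_i$ for all $i$ and $\gm(T')\notin C$.
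\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Gm$ is abelian, factor out the subgroup $\{x:x\Phi=\Phi\}$. This keeps $\nu$ and $\tau$, does not increase $f$, and makes $\Phi$ aperiodic. So it suffices to prove $\tau\leq c(\Phi)\nu+3f^2-2$.

Suppose that $f=1$. If $\tau\geq2\nu+2$, apply Theorem~\ref{thm:aug} to a maximum packing, with $C=\Phi_i=\Phi$. This gives a larger packing, a contradiction.

Now let $f\geq2$, and suppose that $\tau\geq c(\Phi)\nu+f(f+1)+3$. We maintain $\nu$ trails avoiding $\Phi$ and $s$ \emph{helper} $(u,v)$-trails with labels $g_1,\dots,g_s$, all edge-disjoint. Initially $s=0$. Define $U_0=\{1\}$, $V_0=\emptyset$, and
\[
V_i=V_{i-1}\cup U_{i-1}g_i,\qquad U_i=V_ig_i^{-1}=U_{i-1}\cup V_{i-1}g_i^{-1}.
\]
By induction, each element of $V_i$ is the label of a $(u,v)$-trail made from some of the first $i$ helpers and their reverses. The same holds for $U_i$ and closed trails at $u$, the empty trail included. Since $\nu$ is maximum, $V_s\sse\Phi$. In particular $g_1,\dots,g_s\in\Phi$.

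We maintain that $|V_s|\geq s$, which implies $s\leq f$. If $s=0$, let $C$ be any singleton in $\Phi$. Otherwise let $C=\{g:U_sg=V_s\}$. This is a coset of $\{h:U_sh=U_s\}$, and $C\sse V_s\sse\Phi$ because $1\in U_s$.

Apply Theorem~\ref{thm:aug} with the forbidden set $\Phi$ for each of the $\nu$ trails, and $\Phi\sm\{g_i\}$ for the $i$th helper. This is allowed, since $c(\Phi\sm\{g_i\})\leq f+1$. The new $i$th helper cannot avoid $\Phi$, so it again has label $g_i$. We also obtain a further helper, with label $g_{s+1}\notin C$. If $s\geq1$, then $|U_s|=|V_s|$ and $U_sg_{s+1}\neq V_s$, so $|V_{s+1}|>|V_s|$. If $s=0$, then $|V_1|=1$.

The process can thus be repeated forever, contradicting $s\leq f$. Hence $\tau\leq c(\Phi)\nu+f^2+f+2\leq c(\Phi)\nu+3f^2-2$.
\end{proof}

To prove Theorem~\ref{thm:aug}, we combine $N$ disjoint $(u,v)$-paths and $\lceil N/2\rceil$ disjoint paths supplied by Theorem~\ref{thm:pap} into a frame. We then untangle $T_1,\dots,T_k$ from it. A first count shows that some trees of the frame are untouched. If these are only $(u,v)$-paths with labels in $C$, they provide further shortcuts, and a second count shows that a useful tree is untouched after all. Section~\ref{sec:aug} gives this argument, and Section~\ref{sec:count} proves the two counts.

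\section{Proof of Theorem~\ref{thm:aug}: adding a trail to a packing}\label{sec:aug}

\paragraph{Routes.}
We use a gadget graph $H$, as in~\cite{IS}. It has a vertex $(e,x)$ for each edge $e$ of $G$ and each end $x$ of $e$. For $e=xy$, join $(e,x)$ to $(e,y)$, with the same labels as $e$. For each $x\notin\{u,v\}$, join all the vertices $(e,x)$ by edges labeled $1$. Let $A$ consist of the vertices $(e,u)$ and $(e,v)$. These have degree one, and we say that they have \emph{type} $u$ and $v$ respectively. In $H$, ``disjoint'' always means vertex-disjoint.

A \emph{link} is an $A$-path whose ends have different types. A \emph{route} is a sequence of disjoint oriented $A$-paths, each starting with the type at which the previous one ends. Its label is the product of their labels. Disjoint routes give edge-disjoint trails of $G$ with the same ends and labels. The converse also holds: cut the trails at their visits to $u$ and $v$.

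Write $C=\Delta a$, and put $a_u=1$ and $a_v=a$. A route from type $p$ to type $q$ with label $g$ is \emph{neutral} if $a_pga_q^{-1}\in\Delta$, and \emph{active} otherwise. Neutrality is preserved by reversal and concatenation. A closed route with label $1$ is neutral, and a $(u,v)$-route is neutral exactly when its label is in $C$.

Since $C\sse\Phi$, every $(u,v)$-route avoiding $\Phi$ contains an active path. Multiply the label of each edge leaving a vertex of type $v$ on the left by $a$, and adjust the reverse orientation accordingly. The active $A$-paths are then those with label outside $\Delta$. As $\tau\geq N$, Theorem~\ref{thm:pap} gives $m=\lceil N/2\rceil$ disjoint active $A$-paths. We now return to the original labels. Every $(u,v)$-cut is a cover, so Menger's theorem gives a family $\Pc$ of $N$ disjoint links.

\begin{definition}
A \emph{frame} is a family of disjoint trees in $H$, each of one of two kinds.
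\begin{itemize}
\item A \emph{neutral tree} is a neutral link.
\item An \emph{active tree} has two \emph{designated} vertices of $A$, joined in it by an active path. It has at most two vertices of each type, and any two of the same type are joined in it by an active path.
\end{itemize}
\end{definition}

For example, $\Pc$ is a frame.

\paragraph{Costs.}
Fix a frame. An edge is \emph{foreign} if it is in no tree of the frame. An $A$-path is \emph{whole} if it has no foreign edge, and \emph{cheap} if it is a neutral tree. The \emph{cost} of a family of $A$-paths is the triple
\[
(\text{number of foreign edges},\ \text{number of non-cheap paths},\ \text{number of paths}).
\]
Costs are compared lexicographically.

A \emph{demand} asks either for an active $A$-path, or for a $(u,v)$-route avoiding a given finite nonempty set. A \emph{configuration} for a list of demands consists of disjoint objects, one meeting each demand. It is \emph{optimal} if its total cost is minimum. A tree of the frame is \emph{touched} if it shares a vertex with the configuration.

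\paragraph{Cells, spans and ports.}
Deleting the foreign edges breaks the paths of a configuration into subpaths. In each touched tree, consider the components left after removing the vertices of the configuration. Attach each such component, by one edge of the tree, to one of the subpaths. A subpath with its attachments is a \emph{cell}. Each cell is either a subtree of a tree of the frame, or a single vertex outside the frame. The cells are disjoint and cover all vertices of the touched trees.

The \emph{span} of a path of the configuration is the tree formed by its cells and its foreign edges. The vertices of $A$ in the span are its \emph{ports}. The spans, cells and ports of a route are those of its paths.

An object can be replaced by another one lying in its own spans and in untouched trees, without losing disjointness. In an optimal configuration, no such replacement both meets the demand and has smaller cost.

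\begin{lemma}\label{lem:path}
Let the frame be $\Pc$, and let $Q$ be an object of an optimal configuration whose demand is an active path. The span of $Q$, with the ends of $Q$ designated, satisfies the definition of an active tree. If it has at least three ports, then it contains an active link.
\end{lemma}

\begin{proof}
If $Q$ is whole, then it is a link of $\Pc$ and equals its span. So suppose that $Q$ has a foreign edge. Call two ports equivalent if they are equal or the span joins them by a neutral path. This is an equivalence relation.

By optimality, the path between two inequivalent ports uses every foreign edge of $Q$. Thus one of them is in the first cell and the other in the last. The ends of $Q$ are inequivalent, so every port is inequivalent to one of them. Hence all ports lie in these two cells, and the two cells give the two equivalence classes.

A cell is a subpath of a link or a single vertex, so it has at most one port of each type. This proves the first statement. If there are three ports, one of the two cells has ports of both types. One of these is joined by an active link to the end of $Q$ in the other cell.
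\end{proof}

The next two lemmas hold for every frame. In both, $T$ is a route of an optimal configuration whose demand is to avoid a set $\Psi$.

\begin{lemma}\label{lem:ports}
$T$ has at most $2c(\Psi)$ ports.
\end{lemma}

\begin{lemma}\label{lem:des}
Suppose that at least three neutral trees are untouched, or that $|\Psi|=1$ and at least two are. Then $T$ has at most $c(\Psi)$ designated ports.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:aug}]
We choose an optimal configuration three times.

\emph{Step 1: building the frame.}
Use the frame $\Pc$ and demand $m$ active paths. Let $\Kc$ consist of the spans of these paths and the untouched links of $\Pc$. By Lemma~\ref{lem:path}, $\Kc$ is a frame with at least $m$ active trees. Its trees contain all $2N$ ends of the links in $\Pc$.

\emph{Step 2: freeing an active path.}
Use the frame $\Kc$ and demand routes avoiding $\Phi_1,\dots,\Phi_k$. Suppose that every active tree is touched. By Lemma~\ref{lem:ports}, the touched trees contain at most $2\sigma$ vertices of $A$. So at least $N-\sigma$ neutral trees are untouched, and Lemma~\ref{lem:des} applies to every route. It shows that there are at most $\sigma$ designated ports. But there are at least $2m\geq N>\sigma$, a contradiction. Hence some active path is disjoint from the $k$ routes.

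\emph{Step 3: completing it.}
Use the frame $\Pc$, and demand routes avoiding $\Phi_1,\dots,\Phi_k$ together with one active path $Q$. Step 2 shows that these demands can be met. If the span of $Q$ contains an active link, take this link as $T'$.

Otherwise the ends of $Q$ have the same type, and $Q$ has only two ports by Lemma~\ref{lem:path}. By Lemma~\ref{lem:ports}, the configuration has at most $2\sigma+2<2N$ ports. So some $R\in\Pc$ is untouched. If $R$ is active, take $T'=R$. If $R$ is neutral, concatenate it with $Q$ to obtain an active $(u,v)$-route $T'$.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:ports} and~\ref{lem:des}: counting ports}\label{sec:count}
In this section we write $f=|\Psi|$. Let $s$ and $t$ be the first and last vertices of $T$, and let $g=\gm(T)\notin\Psi$.

For ports $i,j$, define the \emph{segment} $T[i,j]$ as follows. If they are in the same span, it is the path between them in that span. If $i$ is in an earlier span than $j$, go from $i$ to the last vertex of its path, follow the intermediate paths of $T$, and go from the first vertex of the path of $j$ to $j$. If $i$ is in a later span, reverse $T[j,i]$. Paths with no edges are omitted. With $g_i=\gm(T[s,i])$, the segment $T[i,j]$ is a route with label $g_i^{-1}g_j$.

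We will repeatedly use the following fact.
\begin{itemize}
\item[$(*)$] A route within the spans of $T$ costs less than $T$ if it omits a foreign edge of $T$, or if it has at most one path in each span and misses a cell.
\end{itemize}
Indeed, a missed cell is either incident with a foreign edge or an entire span. Moreover, the span of a cheap path contains no other $A$-path.

All arguments below have a mirror image, obtained by reversing $T$, exchanging $u$ and $v$, and replacing $\Psi$ by $\Psi^{-1}$.

\subsection{Proof of Lemma~\ref{lem:ports}}
Let $Z_1,\dots,Z_p$ be the cells in order along $T$, and let $\pi$ be the number of ports. The \emph{state} of a port $i$ is the pair consisting of its type and $g_i$. By the definition of a frame, a cell has at most two ports of each type, and its ports have distinct states. If $p=1$, then $\pi\leq4\leq2c(\Psi)$. So assume that $p\geq2$.

Suppose that ports $i\in Z_k$ and $j\in Z_l$, with $k<l$, have the same state. Then $T[s,i]+T[j,t]$ is a route with label $g$. By $(*)$ and optimality, $l=k+1$. In particular, each state belongs to at most two ports.

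Let $F$ be the set of states occurring only in $Z_1$, let $L$ be the set of those occurring only in $Z_p$, and let $M$ be the set of all other states that occur. Put $n=|M|$. For a set $S$ of states, write $S_u=\{h:(u,h)\in S\}$, and define $S_v$ similarly.

A state in $F\cup M$ has a port outside $Z_p$, and a state in $M\cup L$ has a port outside $Z_1$. By $(*)$ and optimality,
\begin{equation}\label{eq:forb}
(F\cup M)_u^{-1}(F\cup M)_v\sse\Psi
\qquad\text{and}\qquad
(M\cup L)_u^{-1}(M\cup L)_v\sse\Psi .
\end{equation}
As $g\notin\Psi$, it follows that $1\in F_u$ and $g\in L_v$. Put
\[
X=\{1\}\cup M_u\cup L_u,\qquad Y=M_v\cup L_v,\qquad D=X^{-1}Y\sm L_v .
\]
By \eqref{eq:forb}, $D\sse\Psi$, and the only representation of $g$ in $X^{-1}Y$ is $1^{-1}g$. Theorem~\ref{thm:kem} gives $|D|\geq n+|L_u|$. Together with the mirror image, this shows that
\begin{equation}\label{eq:two}
n+|L_u|\leq f,\qquad n+|F_v|\leq f.
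\end{equation}
Counting ports by their states, we get
\begin{equation}\label{eq:pi}
\pi\leq\bigl(n+|L_u|+|F_u|\bigr)+\bigl(n+|F_v|+|L_v|\bigr)\leq2(f+2).
\end{equation}
This proves the lemma when $\Psi$ is not aperiodic.

Now let $\Psi$ be aperiodic, and suppose that $\pi\geq2f+3$. Say that the \emph{front is tight} if $|F_u|=2$ and $n+|L_u|=f$. Say that the \emph{back is tight} if $|L_v|=2$ and $n+|F_v|=f$. By \eqref{eq:two} and \eqref{eq:pi}, at least one of these holds.

Call a $(u,v)$-route \emph{full} if it avoids $\Psi$, lies in the spans of $T$, has one path in each span, and meets every cell. A full route has the same cost, cells and ports as $T$, although it may visit the cells in another order. Thus everything above applies to every full route.

\begin{claim}\label{cl:rot}
If the front is tight, then $Z_1$ is the span of a whole path, and there is a full route $Q+T[i,j]$ with the following properties. The path $Q$ joins the two ports of type $u$ in $Z_1$. The ports $i,j$ have types $u,v$ respectively, and one lies in $Z_2$ and the other in $Z_p$.
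\end{claim}

\begin{proof}
Tightness gives $D=\Psi$. Let $z\neq s$ be the other port of type $u$ in $Z_1$. Put $Q=T[z,s]$ and $x=\gm(Q)=g_z^{-1}\neq1$. By aperiodicity, some $y\in D$ has $xy\notin\Psi$. Write $y=\alpha^{-1}\beta$ with $\alpha\in X$ and $\beta\in Y$.

If $\alpha=1$, then $\beta\in M_v$, and $xy=g_z^{-1}\beta\in\Psi$ by \eqref{eq:forb}. So $\alpha\neq1$, and the states $(u,\alpha)$ and $(v,\beta)$ have ports $i,j$ outside $Z_1$. The route $Q+T[i,j]$ has label $xy$ and so avoids $\Psi$. By $(*)$ it omits no foreign edge, so $Z_1$ is an entire span. By $(*)$ again it meets every cell, which gives the remaining statements.
\end{proof}

By symmetry, assume that the front is tight, and replace $T$ by the full route from Claim~\ref{cl:rot}. Now $|F_u|=1$, because the end of $Q$ has the same state as the start of the next path. Since $\pi\geq2f+3$, comparing \eqref{eq:two} and \eqref{eq:pi} shows that
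\begin{equation}\label{eq:equal}
\text{the back is tight,}\qquad |L_u|=|F_v|=f-n,\qquad\text{every state in $M$ has two ports.}
\end{equation}
By the mirror image of Claim~\ref{cl:rot}, $Z_p$ is the span of a whole path. The first vertex of this path shares its state with $Z_{p-1}$. As $|L_v|=2$, that vertex has type $u$. Hence $|L_u|\leq1$.

\emph{Case 1: $p=2$.}
All states in $M$ have type $u$ and occur in $Z_1$. As $1\in F_u$, we get $M=\{(u,\alpha)\}$ for some $\alpha$. Thus $f=1+|L_u|\leq2$. By \eqref{eq:forb}, the two-element set $\alpha^{-1}L_v$ is contained in $\Psi$. So $f=2$ and $L_u=\{\alpha'\}$ with $\alpha'\neq\alpha$. Then $\alpha^{-1}L_v=\Psi=\alpha'^{-1}L_v$, contradicting aperiodicity.

\emph{Case 2: $p\geq3$.}
The mirror image of Claim~\ref{cl:rot} gives a full route $T^*=T[i,j]+Q^*$. Here $Q^*$ joins the two ports of type $v$ in $Z_p$, and one of $i,j$ lies in $Z_1$ and the other in $Z_{p-1}$. For $T^*$ we have $|L_v|=1$, so its front must be tight. That is, its first cell has two states of type $u$ that occur in no other cell. Passing from $T$ to $T^*$ multiplies all the labels $g_k$ of ports in $Z_1,\dots,Z_{p-1}$ on the left by $g_i^{-1}$. So states shared among these cells remain shared.

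If $i\in Z_1$, then the first cell of $T^*$ is $Z_1$. This is impossible, as $|F_u|=1$ for $T$.

So $j\in Z_1$, and the first cell of $T^*$ is $Z_{p-1}$. In $T$, the state of $j$ lies in $F$. Otherwise we could replace $j$ by a port of $Z_2$ with the same state and get a route of smaller cost. By \eqref{eq:equal}, $|L_u|=|F_v|\geq1$, so $Z_p$ shares exactly one state with $Z_{p-1}$. By \eqref{eq:equal} again, every other state of $Z_{p-1}$ is shared with $Z_{p-2}$. Hence the first cell of $T^*$ has at most one unshared state, a contradiction.

Therefore $\pi\leq2f+2$. \qed

\subsection{Proof of Lemma~\ref{lem:des}}
A \emph{separator} is a foreign edge of $T$, or a whole non-cheap path of $T$. If there is none, then $T$ has no designated port. Otherwise, removing the separators and the cells of the separating paths cuts the sequence of cells into \emph{blocks}, possibly without cells. Each end of a separating path is regarded as a port of the block on its side. Thus $s$ is in the first block and $t$ is in the last.

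\paragraph{Choosing ports.}
The cell of a separating path has at most two designated ports. Charge at most one of them to each adjacent block. Charge every other designated port to the block containing it. Such a port lies in a cell incident with a foreign edge.

A separator adjacent to a block therefore accounts for at most two of its charges. If it accounts for two, then it is a foreign edge, and the incident cell in the block has two ports joined by an active path.

We choose ports as follows.
\begin{itemize}
\item In the first block choose $s$. If the block has two charges, also choose a designated port $z$ in it with $T[s,z]$ active. One exists, since the two designated ports are joined by an active path. Call the chosen set $I_0$.
\item Choose a set $I_2\ni t$ in the last block in the same way.
\item In any other block, choose one port if it has one or two charges. If it has three or four, choose two ports joined by an active path. Let $I_1$ be the set of all these ports, and put $n=|I_1|$.
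\end{itemize}
The number $\mu$ of designated ports then satisfies
\begin{equation}\label{eq:mu}
\mu\leq|I_0|+2n+|I_2|.
\end{equation}

\paragraph{A product set.}
Let $B,B'$ be untouched neutral trees, oriented from $u$ to $v$, with labels $b,b'$. For a port $i$ put
\[
\ell(i)=\begin{cases}g_i&\text{if $i$ has type $u$,}\\ g_ib^{-1}&\text{if $i$ has type $v$,}\end{cases}
\qquad
r(i)=\begin{cases}g_ib'&\text{if $i$ has type $u$,}\\ g_i&\text{if $i$ has type $v$.}\end{cases}
\]
Let $R(i,j)$ be $T[i,j]$, preceded by $B$ if $i$ has type $v$, and followed by $B'$ if $j$ has type $u$. It is a $(u,v)$-route with label $\ell(i)^{-1}r(j)$.

Adding cheap paths does not affect the first two coordinates of the cost. So if $R(i,j)$ omits a separator, then it costs less than $T$, and its label is in $\Psi$.

The map $\ell$ is injective on the chosen ports. To see this, suppose that $\ell(i)=\ell(j)$ for distinct chosen ports $i,j$. Then $T[i,j]$ is neutral, so $i$ and $j$ are in different blocks, say with $i$ earlier. Join $T[s,i]$ to $T[j,t]$, inserting $B$ or its reverse if their types differ. The resulting route has label $g$ and omits a separator, contradicting optimality. In the same way, $r$ is injective.

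Put
\[
X=\ell(\{s\}\cup I_1\cup I_2),\qquad Y=r(I_1\cup I_2),\qquad D=X^{-1}Y\sm r(I_2).
\]
For $i\in\{s\}\cup I_1\cup I_2$ and $j\in I_1\cup I_2$, the route $R(i,j)$ omits the first or last separator unless $i=s$ and $j\in I_2$. Hence $D\sse\Psi$, and $g=\ell(s)^{-1}r(t)$ has a unique representation in $X^{-1}Y$. Theorem~\ref{thm:kem} gives $|D|\geq2n+|I_2|$. Together with the mirror image,
\begin{equation}\label{eq:I}
2n+|I_2|\leq f,\qquad 2n+|I_0|\leq f .
\end{equation}
By \eqref{eq:mu}, $\mu\leq f+2$.

\paragraph{The case of equality.}
Suppose that $\mu=f+2$. Then $I_0=\{s,z\}$ and $D=\Psi$. By \eqref{eq:I}, $f\geq2$, so there is a third untouched neutral tree $B''$.

Let $Q$ be $T[z,s]$, preceded by $B''$ if $z$ has type $v$. It is an active closed route at $u$, so $x=\gm(Q)\neq1$. Take any $y=\ell(i)^{-1}r(j)\in D$, with $i,j$ as above.

If $i\neq s$, then $Q+R(i,j)$ has label $xy$. It omits the first separator, which is a foreign edge. If $i=s$, then $j\in I_1$. In that case $xy$ is the label of $T[z,j]$, preceded by $B''$ and followed by $B'$ as the types require. This route omits the last separator.

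In both cases $xy\in\Psi$. Thus $x\Psi=\Psi$, so $\Psi$ is not aperiodic and $c(\Psi)=f+2$. \qed

\section{Extensions}

\paragraph{Closed trails.}
If $1\in\Phi$, then Theorem~\ref{thm:main} also holds for closed trails at $u$. Add a new vertex $v$, joined to $u$ by $|E(G)|+1$ edges labeled $1$. The packing and covering numbers for the resulting $(u,v)$-trails equal those for the closed trails.

\paragraph{Finding the packing and the cover.}
The proofs use optimality only against polynomially many explicit modifications of a single object, and the cost takes polynomially many values. Optimal configurations can therefore be replaced by the outcome of local search. In the proof of Theorem~\ref{thm:main}, we restart with a larger packing whenever the helpers yield a trail avoiding $\Phi$. We stop when Menger's theorem or Theorem~\ref{thm:pap} returns a small cover. Apart from the calls to Theorem~\ref{thm:pap}, this takes polynomially many steps and group operations. For algorithms for the underlying $A$-path problem, see~\cite{CCG,Pap08}.

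\paragraph{What is not settled.}
The natural strongest form of Theorem~\ref{thm:main} would be $\tau\leq(f+1)(\nu+1)-1$ for all $\Gm$ and $\Phi$. We have proved this only for $f=1$. For larger $f$ our additive term is quadratic, and the coefficient is $f+2$ when $\Gm$ is non-abelian and $\Phi$ is not aperiodic. For even $f$ in abelian groups, the optimal coefficient lies between $f$ and $f+1$, and we have not determined it. Lengths modulo $m>2$ in unoriented graphs are outside our model, since reversing an edge inverts its label.

\appendix
\section{Tight example for the coefficient in Theorem~\ref{thm:main}}\label{app:tight}
Fix $d,k\geq1$. We construct a $\ZZ$-labeled graph with $\nu=k$ and $\tau\geq2dk$ for the forbidden set $\Phi=\{-(d-1),\dots,d-1\}$. Here $f=2d-1$, so $\tau\geq(f+1)\nu$.

A \emph{gadget} consists of a hexagon $x_1x_2\cdots x_6$, a triangle $y_1y_3y_5$, the edges $x_1y_1,x_3y_3,x_5y_5$, and the edges $ux_2,ux_4,ux_6$. The oriented edges $x_6x_1$ and $y_5y_1$ have label $1$, and all other edges have label $0$. It has two properties.

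First, every visit of a trail to the gadget has label in $\{-1,0,1\}$. All gadget vertices other than $u$ have degree three, so a visit is a cycle through $u$. Draw the triangle inside the hexagon and $u$ outside it, with $ux_6x_1x_2$ bounding the outer face. The label of a cycle is then its winding number around the triangle's face.

Second, after any one edge is deleted, a cycle through $u$ with label $1$ remains. Indeed, the cycles
\[
ux_6x_1x_2u,\qquad ux_4x_5y_5y_1y_3x_3x_2u,\qquad ux_6x_1x_2x_3x_4u
\]
all have label $1$, and no edge lies on all three.

Take $d(k+1)-1$ gadgets sharing only $u$, and join $u$ to $v$ by $2dk$ edges labeled $0$. A gadget has three edges at $u$, so it is visited at most once in any packing. A trail avoiding $\Phi$ must visit at least $d$ gadgets. Hence $\nu=k$.

Now delete fewer than $2dk$ edges. Some $uv$ edge survives, and at most $dk-1$ gadgets lose two or more edges. So at least $d$ gadgets still contain a cycle through $u$ with label $1$. These give $(u,v)$-trails with labels $d$ and $-d$. Hence $\tau\geq2dk$.

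As $k$ is arbitrary, the coefficient $f+1$ is optimal for every odd $f$. Reducing the labels modulo $2d$ and prescribing the label $d$ shows that the coefficient in Corollary~\ref{cor:main}(b) is optimal for $\ZZ_{2d}$. For even $f=2d$, the same graph with $\Phi=\{-(d-1),\dots,d\}$ has $\tau\geq f\nu$.

\end{document}
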